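\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathsf T}
\newcommand{\bg}{\mathbf g}
\DeclareMathOperator{\diag}{diag}

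\title{A nearcircumsphere-Ramsey Theorem for\\ All Ramsey Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a finite Euclidean Ramsey set.
We prove that for every $r$ and every $R$ larger than the circumradius of $P$, each $r$-coloring of a sphere of radius $R$ and large enough dimension contains a monochromatic congruent copy of $P$.
This extends P\'alv\"olgyi's theorem from solvable transitive sets to the largest class for which it can hold, and proves Graham's conjecture that Ramsey sets are sphere-Ramsey with the best possible radius.
The proof combines P\'alv\"olgyi's dense block theorem and a refinement of a construction of OpenAI with a new switching argument based on Friedgut's junta theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

A finite set $P\subset\R^d$ is \emph{Ramsey} if for each $r\in\N$ some $\R^n$ contains a monochromatic congruent copy of $P$ however it is colored with $r$ colors.
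The notion is due to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus~\cite{EGMRSS}, who showed that a Ramsey set has to be \emph{spherical}, that is, contained in a sphere.
For a long time the main examples were the simplices, by Frankl and R\"odl~\cite{FR}, and the sets with a solvable transitive group of isometries, by K\v r\'i\v z~\cite{Kriz}.
Leader, Russell, and Walters~\cite{LRW12} proposed that a set is Ramsey exactly when it is \emph{subtransitive}, meaning that it embeds in a finite set with a transitive group of isometries.

The picture changed in 2026.
P\'alv\"olgyi~\cite{PalHept} exhibited seven concyclic points that are not Ramsey, and announced a proof, found by ChatGPT, that transitive sets are Ramsey.
OpenAI~\cite{OpenAI} then characterized the Ramsey sets by a tensor condition over the field generated by their coordinates.
All subtransitive sets satisfy it, and so do all sets of at most five concyclic points.
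The latter include the kites of~\cite{LRW11}, which are not subtransitive.

We ask how large a sphere is needed to force the monochromatic copy.
The \emph{circumradius} of a spherical set is the radius of the smallest sphere containing it, and $\Sp^n_R$ denotes the sphere of radius $R$ about the origin of $\R^{n+1}$.
Our terminology follows~\cite{Pal}.

\begin{definition}
A spherical set $P$ of circumradius $\rho$ is \emph{sphere-Ramsey} if for each $r$ there are $R$ and $n$ such that all $r$-colorings of $\Sp^n_R$ contain a monochromatic copy of $P$.
It is \emph{nearcircumsphere-Ramsey}, or \emph{ncs-Ramsey}, if for each $r$ and each $\eps>0$ this holds with $R=\rho+\eps$ and some $n$.
\end{definition}

Clearly
\[
 \text{ncs-Ramsey}\ \Longrightarrow\ \text{sphere-Ramsey}\ \Longrightarrow\ \text{Ramsey}.
\]
Graham conjectured that the second implication can be reversed \cite[Conjecture~11.3.5]{Graham17}, and the possibility that both can be reversed is raised in~\cite{Pal}.
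The ncs-Ramsey property was proved for pairs of points by Graham~\cite{Graham83} and Lov\'asz~\cite{Lovasz}, for bricks by Frankl and R\"odl~\cite{FR}, and for simplices by Matou\v sek and R\"odl~\cite{MR}.
The strongest general result so far is that of P\'alv\"olgyi~\cite{Pal}: sets with a solvable transitive group of isometries are ncs-Ramsey.
The characterization in~\cite{OpenAI} concerns colorings of the whole space and gives no bound on the radius.
Sagdeev~\cite{Sagdeev} remarked that a statement implying Graham's conjecture seems to be deducible from~\cite{OpenAI}, but he does not prove it, and that statement does not restrict the radius either.
We show that the three notions coincide.

\begin{theorem}\label{thm:main}
Every Ramsey set is nearcircumsphere-Ramsey.
That is, if $P$ is Ramsey and has circumradius $\rho$, then for all $r\in\N$ and $\eps>0$ there is an $n$ such that every $r$-coloring of $\Sp^n_{\rho+\eps}$ contains a monochromatic congruent copy of $P$.
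\end{theorem}

The hypothesis is necessary.
The radius cannot be lowered to $\rho$ in general: this already fails for two points, and in fact for every transitive set with more than one point~\cite{Pal}.
According to Reiher, Graham also conjectured that all spherical sets are ncs-Ramsey; see the account in~\cite{Pal}.
That is false by~\cite{PalHept}, and Theorem~\ref{thm:main} shows that its only counterexamples are the sets that are not Ramsey at all.

\begin{corollary}\label{cor:examples}
The following sets are ncs-Ramsey:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item all subtransitive sets, and in particular all transitive sets;
\item all sets of at most five points on a circle.
\end{enumerate}
\end{corollary}

Part (i) answers the questions of~\cite{Pal} whether solvability can be dropped and whether the theorem passes to subsets, which may have a smaller circumradius.
Part (ii) settles the case of the kites, left open in the appendix of that paper.

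The main theorem of~\cite{Pal} rests on the fact that, at an arbitrarily small cost in the radius, a coloring may be assumed to be constant on the orbits of a given solvable group.
There the copy of $P$ is a single orbit, which is impossible for a kite.
Our second result says that invariance under a solvable group is nevertheless always enough.

\begin{theorem}[Invariant coloring theorem]\label{thm:invariant}
Let $P$ be a Ramsey set of circumradius $\rho$, let $r\in\N$ and $\eps>0$.
There are a finite subset $X$ of a sphere about the origin of radius less than $\rho+\eps$, and a finite solvable group of orthogonal maps preserving $X$, such that every $r$-coloring of $X$ that is constant on the orbits contains a monochromatic congruent copy of $P$.
\end{theorem}

\subsection*{Organization and AI use}

Section~\ref{sec:ideas} is an informal outline.
Section~\ref{sec:reduction} states the three results that we quote and reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:invariant}.
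Section~\ref{sec:cubes} turns the Ramsey property into a Hales--Jewett cube whose lines can be rearranged into almost great copies of $P$.
That section owes its method to~\cite{OpenAI}, as detailed there, although it uses no result of that paper as a black box.
The main new steps are the switches of Section~\ref{sec:switches} and the way they are used in Section~\ref{sec:proof}.
Section~\ref{sec:conclusion} lists open problems.
The paper was written by an AI system and has not been refereed.

\section{Main ideas presented for a transitive set}\label{sec:ideas}

Nothing in this section is used later.
We picture an affine map $H$ as a table with rows $H(p_1),\dots,H(p_s)$, where $P=\{p_1,\dots,p_s\}$.
Suppose that a finite group $G$ of orthogonal maps is transitive on $P$.
The rows of the table $D(p)=|G|^{-1/2}(gp)_{g\in G}$ form a copy of $P$ on a sphere of radius $\rho$, and they are rearrangements of one another.
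We would be done if the coloring ignored the order of the coordinates, but we may only assume invariance under a solvable group.

A \emph{switch for row $j$} is a pair of tables whose $j$th rows differ in a prescribed way, while every other row of the first is equivalent under the group to the same row of the second.
It is easy to protect one other row $i$.
An affine function can take any two values at $p_i$ and $p_j$, so there are tables with the following two rows.
\[
\begin{array}{c|ccccc}
 j& y_1&y_2&y_3&\cdots&y_N\\
 i& y_1&y_2&0&\cdots&0
\end{array}
\qquad\longleftrightarrow\qquad
\begin{array}{c|ccccc}
 j& y_2&y_1&y_3&\cdots&y_N\\
 i& y_2&y_1&0&\cdots&0
\end{array}
\]
Row $j$ undergoes a transposition in an arbitrary context, but row $i$ changes only by an element of the dihedral group.
Repeating this with blocks in place of numbers protects one more row each time, and the group remains solvable.

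Now concatenate many randomly rearranged blocks, and replace a small fraction of them, at random places, by switches.
A switch for row $j$ looks like an ordinary block in that row.
Hence the set of colors that row $j$ can reach by operating its switches is rarely affected by any one block.
By Friedgut's theorem, this set is almost determined by boundedly many blocks.
Thus we can change all other ordinary blocks from constant tables to $D$, and then restore the color of each row without disturbing the others.

A switch does leave visible traces in the other rows, so the rows need not have the same color to begin with.
The Hales--Jewett theorem deals with this, at a small cost because the switches are few.
Finally, for a general Ramsey set there is no table like $D$.
Instead we let the ordinary blocks depend slightly on the Hales--Jewett variables, in such a way that every line has a substitute for $D$.

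\section{Quoted results and the geometric reduction}\label{sec:reduction}

The first tool is the one-variable case of the dense block theorem.

\begin{theorem}[P\'alv\"olgyi {\cite[Section~3]{Pal}}]\label{thm:DB}
Let a finite solvable group $\Gamma$ act on a finite set $X$, let $r\in\N$ and $0<\eta<1$.
There are $n,k\in\N$ with $k\ge(1-\eta)n$ and the following property.
For every $r$-coloring of $X^n$ there is a map $\Phi:X\to X^n$ such that $k$ of its coordinates have the form $x\mapsto\gamma x$ with $\gamma\in\Gamma$ depending on the coordinate, the other coordinates are constant, and the color of $\Phi(x)$ depends only on the orbit $\Gamma x$.
\end{theorem}

A \emph{line} in $[s]^m$ is a word $\ell\in([s]\cup\{*\})^m$ whose set $I(\ell)$ of stars is nonempty.
Its points are the words $\ell(i)$, $i\in[s]$, obtained by writing $i$ for every star.

\begin{theorem}[Hales and Jewett \cite{HJ}]\label{thm:HJ}
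For all $s,r\in\N$ there is an $m$ such that every $r$-coloring of $[s]^m$ has a line whose points all have the same color.
\end{theorem}

Let $K$ be a finite set, and give $K^n$ the uniform measure.
The \emph{total influence} of a function on $K^n$ is the sum, over the $n$ coordinates, of the probability that resampling that coordinate changes the value.
The next theorem is due to Friedgut~\cite{Friedgut} for $|K|=2$; for general $K$ see \cite[Section~10.3]{ODonnell} or~\cite{BEFKS}.

\begin{theorem}[Junta theorem]\label{thm:junta}
For every finite set $K$ and all $A,\delta>0$ there is a $J_0=J_0(K,A,\delta)\in\N$ with the following property.
For every $n$, each function $K^n\to\{0,1\}$ of total influence at most $A$ agrees, outside a set of measure at most $\delta$, with a function that depends on at most $J_0$ coordinates.
\end{theorem}

The following reduction is the one in \cite[Section~3]{Pal}; the version with several orbits also appears in the appendix there.

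\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:invariant}]
Take $X$ and its group $\Gamma$ from Theorem~\ref{thm:invariant}, and let $R_0<R=\rho+\eps$ be the norm of the points of $X$.
Choose $\eta$ with $R_0^2\le(1-\eta)R^2$, and take $n,k$ from Theorem~\ref{thm:DB}.
The map
\[
 \iota(x_1,\dots,x_n)=\Bigl(k^{-1/2}x_1,\dots,k^{-1/2}x_n,\sqrt{R^2-nR_0^2/k}\Bigr)
\]
sends $X^n$ into a sphere of radius $R$.
Pull back an $r$-coloring of this sphere to $X^n$, and let $\Phi$ be the resulting map.
Each of its $k$ nonconstant coordinates preserves distances, so $\iota\circ\Phi$ embeds $X$ isometrically in the sphere.
The coloring that it induces on $X$ is constant on orbits, and therefore contains a monochromatic copy of $P$.
\end{proof}

Theorem~\ref{thm:invariant} is trivial for one point.
From now on, $P=\{p_1,\dots,p_s\}$ is spherical, $s\ge2$, the affine span of $P$ is $\R^d$, and $\|p_i\|=\rho$ for all $i$.
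For an affine map $H$ from $\R^d$ to a Euclidean space, put
\[
 q_H(p)=\|H(p)\|^2,\qquad\text{and let}\qquad \Delta(p)=\|p\|^2-\rho^2 .
\]
The polynomials $q_H$ add under orthogonal direct sums.
If $q_H=a+w\Delta$ with constants $a$ and $w>0$, then comparing quadratic parts shows that $w^{-1/2}H$ is an isometric embedding.

\section{Certificates and convertible cubes}\label{sec:cubes}

Let $\cA$ be the additive group of affine functions $\R^d\to\R$.
A \emph{weighting} is a finitely supported function $\sigma:\cA\to\Q$.
Write
\[
 |\sigma|=\sum_f\sigma(f),\qquad q_\sigma=\sum_f\sigma(f)f^2,\qquad
 \sigma^{(i)}(t)=\sum_{f:\,f(p_i)=t}\sigma(f)\quad(t\in\R).
\]
A \emph{probability weighting} is a nonnegative one with $|\sigma|=1$.
We call $\sigma$ \emph{symmetric} if $\sigma(-f)=\sigma(f)$ for all $f$, and \emph{null} if $\sigma^{(i)}=0$ for all $i\in[s]$.
A null weighting has $|\sigma|=0$.
It remains null after convolution with any weighting, and after a \emph{dilation} $f\mapsto tf$ with $t\ne0$, which multiplies $q_\sigma$ by $t^2$.
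If one of $\sigma,\lambda$ is symmetric, then
\begin{equation}\label{eq:conv}
 q_{\sigma*\lambda}=|\lambda|\,q_\sigma+|\sigma|\,q_\lambda .
\end{equation}

\begin{definition}
A \emph{certificate} for $P$ is a null weighting $\sigma$ with $q_\sigma=\Delta$.
\end{definition}

For a null $\sigma$ the polynomial $q_\sigma$ vanishes on $P$.
So $\sigma$ is a certificate as soon as the quadratic part of $q_\sigma$ is $\|p\|^2$, for then $q_\sigma-\Delta$ is affine and vanishes on an affinely spanning set.

\subsection{Existence of certificates}

The next lemma is essentially contained in \cite[Sections~2--3]{OpenAI}, where it is obtained through the tensor condition.
We apply the separation argument of that paper, which goes back to~\cite{EGMRSS}, directly to weightings.
It is the only place where we use that $P$ is Ramsey.

\begin{lemma}\label{lem:certificate}
If $P$ is Ramsey, then it has a certificate.
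\end{lemma}

\begin{proof}
Let $u_f\in\R^d$ be the gradient of $f\in\cA$, and consider the $\Q$-linear map
\[
 \sigma\longmapsto\Bigl(\sigma^{(1)},\dots,\sigma^{(s)},\sum_f\sigma(f)u_fu_f^\tr\Bigr).
\]
If there is no certificate, then $(0,\dots,0,\Id)$ is not in the image.
Choose a $\Q$-linear functional that vanishes on the image and equals $1$ at this vector.
Evaluating it on the images of point masses gives functions $\psi_i:\R\to\Q$ and an additive function $\Lambda$ on symmetric matrices such that $\Lambda(\Id)=1$ and
\begin{equation}\label{eq:functional}
 \sum_{i=1}^s\psi_i(f(p_i))=\Lambda(u_fu_f^\tr)\qquad(f\in\cA).
\end{equation}
For $x\in\R^n$ put $\Psi_i(x)=\sum_{k}\psi_i(x_k)$.
Taking $f$ constant in \eqref{eq:functional} shows that $\sum_i\Psi_i=0$.
A copy of $P$ in $\R^n$ has the form $y_i=(f_1(p_i),\dots,f_n(p_i))$ with $\sum_ku_{f_k}u_{f_k}^\tr=\Id$.
Summing \eqref{eq:functional} over the $f_k$ gives
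\[
 \sum_{i=1}^s\bigl(\Psi_i(y_i)-\Psi_i(y_1)\bigr)=1 .
\]
Color $x$ by the $s$ residues $\lfloor s\Psi_i(x)\rfloor\bmod 2s$.
In a monochromatic copy every summand above would be at distance less than $1/s$ from an even integer, which is impossible.
The number of colors does not depend on $n$, so $P$ is not Ramsey.
\end{proof}

\subsection{Converting constants}

The next lemma refines the two-scale construction of \cite[Section~4]{OpenAI}.
The path of Gaussian covariances, the cutoff, and the discretization are taken from there.
That construction controls only the gradients of the functions with negative weight.
We must also control their constant terms, and dominate them by a product measure.

\begin{lemma}\label{lem:conversion}
Suppose that $P$ has a certificate, and let $b>0$.
There are a probability weighting $\mu$ on the constant functions, a symmetric probability weighting $\kappa$ on the linear functions, and a certificate $\xi$ such that
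\[
 q_\mu\le\rho^2+b,\qquad q_\kappa(p)=b\|p\|^2,\qquad \mu*\kappa+\xi\ge0 .
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be a certificate.
By averaging it with its dilation by $-1$, we may assume that it is symmetric.
Choose $\Z$-bases for the groups generated by the constant terms and by the gradients of the functions in its support, of sizes $e_0$ and $e_1$, and put $e=e_0+e_1$.
These bases define a block diagonal linear map
\[
 E:\R^{e_0}\times\R^{e_1}\longrightarrow\R\times\R^d=\cA
\]
that is injective on $\Z^e$.
Regard $\sigma$ as a function on $\Z^e$, and put $S=\sum_z\sigma(z)zz^\tr$.
The equation $q_\sigma=\Delta$ says that $ESE^\tr=\diag(-\rho^2,\Id)$.
In particular, $E$ is onto.

\smallskip\noindent\emph{Gaussians.}
Let $E^+$ be a block diagonal right inverse of $E$, and $\Pi$ the orthogonal projection onto $\ker E$.
For a large $C$ put
\[
 \Sigma=E^+\diag\bigl(\rho^2+\tfrac b2,\tfrac b2\Id\bigr)(E^+)^\tr+C\,\Pi .
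\]
This matrix is block diagonal, and
\begin{equation}\label{eq:cov}
 E\Sigma E^\tr=\diag\bigl(\rho^2+\tfrac b2,\tfrac b2\Id\bigr),\qquad
 E(\Sigma+S)E^\tr=\diag\bigl(\tfrac b2,(1+\tfrac b2)\Id\bigr).
\end{equation}
Thus the forms $\Sigma$ and $\Sigma+S$ are positive definite on $\operatorname{im}E^\tr=(\ker E)^\perp$.
Taking Schur complements shows that both are positive definite on $\R^e$ when $C$ is large.
For $0\le t\le1$ let $\gamma_t$ be the centered Gaussian density with covariance $\Sigma+tS$.
Then $\gamma_0=\gamma'\otimes\gamma''$ for Gaussian densities $\gamma'$ on $\R^{e_0}$ and $\gamma''$ on $\R^{e_1}$.
With $\cL=\frac12\sum_{k,l}S_{kl}\partial_k\partial_l$ we have $\partial_t\gamma_t=\cL\gamma_t$, as one sees from the Fourier transform.
Hence $\psi=\int_0^1\gamma_t\,dt$ satisfies
\[
 \int\psi=1,\qquad \gamma_0+\cL\psi=\gamma_1>0 .
\]

\noindent\emph{Cutoff.}
Fix a smooth $\zeta:\R^e\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]^e$ and has compact support in $(-1,1)^e$.
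For $Y\ge1$ put $\psi_Y(y)=\zeta(y/Y)\psi(y)$.
The function $\psi$ and its derivatives have Gaussian decay, so $\gamma_0+\cL\psi_Y\ge-C_1\exp(-c_1Y^2)$ everywhere, with $C_1,c_1>0$ independent of $Y$.
Define
\[
 \phi'=(\gamma'+Y^{-e-3})\mathbf 1_{[-Y,Y]^{e_0}},\qquad
 \phi''=(\gamma''+Y^{-e-3})\mathbf 1_{[-Y,Y]^{e_1}} .
\]
On $[-Y,Y]^e$ we have $\phi'\otimes\phi''\ge\gamma_0+Y^{-2e-6}$.
So, for large $Y$,
\begin{equation}\label{eq:positive}
 \phi'\otimes\phi''+\cL\psi_Y\ge\tfrac12Y^{-2e-6}\qquad\text{on }[-Y,Y]^e .
\end{equation}
As $Y\to\infty$, we have $\int\psi_Y\to1$, and the moments of order at most two of $\phi',\phi''$ tend to those of $\gamma',\gamma''$.

\smallskip\noindent\emph{Discretization.}
For $h>0$ define
\[
 \mu_0(z)=h^{e_0}\phi'(hz),\qquad \kappa_0(z)=h^{e_1}\phi''(hz),\qquad \lambda(z)=h^{e-2}\psi_Y(hz)
\]
on $\Z^{e_0}$, $\Z^{e_1}$, and $\Z^e$, respectively, viewing the first two as subgroups of the third.
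The moments of order zero and one of $\sigma$ vanish.
For fixed $Y$, Taylor's formula therefore gives
\[
 (\sigma*\lambda)(z)=h^e\bigl(\cL\psi_Y(hz)+O(h)\bigr)
\]
uniformly in $z$.
For small $h$, the sum of the supports of $\sigma$ and $\lambda$ lies in the box $\{z:hz\in[-Y,Y]^e\}$.
By \eqref{eq:positive}, the function $\mu_0*\kappa_0+\sigma*\lambda$ is then strictly positive on this box and zero outside it.
This remains true if we replace the nonzero values of $\mu_0,\kappa_0,\lambda$ by close enough rational numbers.
We do so, keeping $\kappa_0$ symmetric.

Carry all these functions to $\cA$ by the injective homomorphism $z\mapsto hEz$.
This turns $\sigma$ into a null weighting with polynomial $h^2\Delta$.
Put
\[
 \mu_1=\frac{\mu_0}{|\mu_0|},\qquad \kappa_1=\frac{\kappa_0}{|\kappa_0|},\qquad
 \xi_1=\frac{\sigma*\lambda}{|\mu_0|\,|\kappa_0|}.
\]
Then $\xi_1$ is null and $\mu_1*\kappa_1+\xi_1\ge0$.
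By \eqref{eq:conv}, $q_{\xi_1}=\theta\Delta$, where $\theta=h^2|\lambda|/(|\mu_0|\,|\kappa_0|)$.
Choose first $Y$ large, then $h$ small, and then the rational approximations.
By \eqref{eq:cov} and convergence of Riemann sums, we can bring $\theta$, $q_{\mu_1}$, and $q_{\kappa_1}$ as close as we like to $1$, $\rho^2+b/2$, and $\frac b2\|p\|^2$.

\smallskip\noindent\emph{Normalization.}
After dilating all three weightings by $\theta^{-1/2}$, we may thus assume that $\xi_1$ is a certificate, that $q_{\mu_1}\le\rho^2+b$, and that $b\|p\|^2-q_{\kappa_1}(p)$ is a positive definite quadratic form.
Write this form as $l_1^2+\dots+l_d^2$ with linear functions $l_k$, and let $\kappa_2$ be the distribution of $\pm l_1\pm\dots\pm l_d$ for independent uniform signs.
By \eqref{eq:conv}, the weightings $\mu=\mu_1$, $\kappa=\kappa_1*\kappa_2$, and $\xi=\xi_1*\kappa_2$ are as required.
\end{proof}

The point of the product form is that many independent copies of $\kappa$ can share a single copy of $\mu$.

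\begin{proposition}[Convertible cube]\label{prop:cube}
Suppose that $P$ has a certificate, and let $m\in\N$ and $b>0$.
There are $N\ge2$, a number $a\le\rho^2+b+mb\rho^2$, and a map $Q:[s]^m\to\R^N$ with $\|Q(x)\|^2=a$ for all $x$, such that the following holds.
For every line $\ell$ there are affine maps $Q_\ell,D_\ell:\R^d\to\R^N$ with
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $Q_\ell(p_i)=Q(\ell(i))$ for all $i$;
\item $D_\ell(p_i)$ is a coordinate permutation of $Q(\ell(i))$ for all $i$;
\item $q_{Q_\ell}=a+|I(\ell)|\,b\,\Delta$ and $q_{D_\ell}=q_{Q_\ell}+\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\mu,\kappa,\xi$ from Lemma~\ref{lem:conversion}.
Then $\nu=\mu*\kappa+\xi$ is a probability weighting with $q_\nu=q_\mu+q_\kappa+\Delta$.
Let $n_0\ge2$ be a common denominator of $\mu,\kappa,\nu$.
Represent these as the uniform distributions on lists $(c_\alpha)$, $(l_\beta)$, and $(f_{\alpha\beta})$, where $\alpha,\beta\in[n_0]$ and repetitions are allowed.
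Since $\xi$ is null, for each $i$ the array $(f_{\alpha\beta}(p_i))$ is a rearrangement of $(c_\alpha+l_\beta(p_i))$.

Index $N=n_0^{m+1}$ coordinates by $(\alpha,\beta_1,\dots,\beta_m)$, and define
\[
 Q(x)=N^{-1/2}\Bigl(c_\alpha+\sum_{v=1}^ml_{\beta_v}(p_{x_v})\Bigr)_{\alpha,\beta_1,\dots,\beta_m}.
\]
For a line $\ell$ and $p\in\R^d$, write
\begin{equation}\label{eq:pv}
 p^v=p\quad\text{if }v\in I(\ell),\qquad p^v=p_{\ell_v}\quad\text{otherwise}.
\end{equation}
Let $Q_\ell(p)$ be given by the same formula as $Q$, with $p^v$ in place of $p_{x_v}$.
Fix one $v\in I(\ell)$, and obtain $D_\ell(p)$ from $Q_\ell(p)$ by replacing the two terms $c_\alpha+l_{\beta_v}(p)$ by $f_{\alpha\beta_v}(p)$.
Then (i) is immediate, and (ii) holds for each fixed choice of the other $m-1$ indices $\beta$.
The $l_\beta$ average to zero, so the cross terms between different indices cancel in the squared norms.
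This gives $\|Q(x)\|^2=a$ and (iii), with $a=q_\mu+mb\rho^2$.
\end{proof}

\section{Switches}\label{sec:switches}

This section uses only that the points $p_i$ are distinct.
The group $K$ below performs rearrangements and is far from solvable.
The coloring will be invariant only under $\Gamma$.

\begin{proposition}[Switching]\label{prop:switch}
For every $N\ge2$ there are a Euclidean space $V$, a linear isometric embedding $L:\R^N\to V$, finite groups $K$ and $\Gamma$ of orthogonal maps of $V$ with $\Gamma$ solvable, a nonempty set $\cT$ of involutions generating $K$, and polynomials $q_1,\dots,q_s$ of degree at most two on $\R^d$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $y'$ is a coordinate permutation of $y\in\R^N$, then $Ly'=hLy$ for some $h\in K$.
\item For all $y\in\R^N$, $j\in[s]$, $g\in K$, and $\tau\in\cT$, there are affine maps $H,H':\R^d\to V$ such that
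\begin{gather}
 H(p_j)=gLy,\qquad H'(p_j)=g\tau Ly,\qquad q_H=q_{H'}=\|y\|^2q_j,\label{eq:switch}\\
 H'(p_i)\in\Gamma H(p_i)\qquad\text{for all }i\ne j.\label{eq:protect}
\end{gather}
\end{enumerate}
\end{proposition}

\begin{proof}
We prove by induction on $t=0,\dots,s-1$ the version in which \eqref{eq:protect} is required only for the $t$ smallest elements $i$ of $[s]\setminus\{j\}$.
For $t=0$, take $V=\R^N$, the identity map $L$, the group $K$ of coordinate permutations, the set $\cT$ of transpositions, the trivial group $\Gamma$, and $q_j=1$.
The constant maps $H=gy$ and $H'=g\tau y$ satisfy \eqref{eq:switch}.

Suppose that the objects for some $t<s-1$ are given.
Let $\tilde V=V^K$, with one block for each element of $K$, and put
\[
 \tilde Ly=|K|^{-1/2}(gLy)_{g\in K}.
\]
Let $\tilde K=\operatorname{Sym}(K)$, where $\pi\in\tilde K$ moves the block in position $g$ to position $\pi(g)$.
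Let $\tilde\cT$ consist of the transpositions $(g\ \ g\tau)$ with $g\in K$ and $\tau\in\cT$.
They are the edges of a connected Cayley graph of $K$, so they generate $\tilde K$.
Finally, identify the positions with $\Z_{|K|}$ in any way.
Let $\tilde\Gamma$ be generated by independent copies of $\Gamma$ acting in the blocks, together with the permutations $k\mapsto k_0\pm k$ of the positions.
This wreath product is solvable, and any two positions are exchanged by one of these permutations.

If $Ly'=hLy$, then block $g$ of $\tilde Ly'$ is block $gh$ of $\tilde Ly$.
This proves (i).

For (ii), fix $y$, $j$, $\pi\in\tilde K$, and $\tilde\tau=(g\ \ g\tau)$.
Take $H,H'$ from the induction hypothesis for $y,j,g,\tau$.
Let $i$ be the $(t+1)$st element of $[s]\setminus\{j\}$.
Choose an affine function $l$, depending only on $i$ and $j$, with $l(p_j)=1$ and $l(p_i)=0$.
Define $\tilde H$ by letting its block in position $\pi(g')$ be
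\[
 |K|^{-1/2}\cdot
 \begin{cases}
  H(p),&g'=g,\\
  H'(p),&g'=g\tau,\\
  l(p)\,g'Ly,&\text{otherwise}.
 \end{cases}
\]
Obtain $\tilde H'$ by exchanging the blocks in positions $\pi(g)$ and $\pi(g\tau)$.
Then $\tilde H(p_j)=\pi\tilde Ly$ and $\tilde H'(p_j)=\pi\tilde\tau\tilde Ly$.
Moreover,
\[
 q_{\tilde H}=q_{\tilde H'}=\|y\|^2\tilde q_j,\qquad\text{where}\qquad
 \tilde q_j=\frac{2q_j+(|K|-2)\,l^2}{|K|}.
\]
At each of the $t$ points already protected, the two exchanged blocks lie in the same $\Gamma$-orbit.
So the values of $\tilde H$ and $\tilde H'$ there differ by an element of $\Gamma^K$.
At $p_i$ all the other blocks vanish, so the values differ by a reflection of the positions that exchanges $\pi(g)$ and $\pi(g\tau)$.
Hence \eqref{eq:protect} holds at $t+1$ points.
\end{proof}

\section{Proof of the invariant coloring theorem}\label{sec:proof}

By Lemma~\ref{lem:certificate}, it is enough to prove Theorem~\ref{thm:invariant} for a set $P$ with a certificate.
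Fix $r$ and $\eps$.

\subsection{The parameters and the witness}

Take $m$ from Theorem~\ref{thm:HJ} for $s$ and $r$.
Choose a rational $b>0$ with $mb\le\frac12$ and $\rho^2+b+mb\rho^2<(\rho+\eps)^2$.
Let $N,a,Q$ be given by Proposition~\ref{prop:cube}, and let $V,L,K,\Gamma,\cT,q_j$ be given by Proposition~\ref{prop:switch}.
Fix one pair $H,H'$ for each quadruple $(y,j,g,\tau)$ in that proposition.

The polynomial
\[
 q^*=a\sum_{z\in[s]^m}q_{z_v}=a\,s^{m-1}(q_1+\dots+q_s)
\]
does not depend on $v\in[m]$.
Choose $w\in\N$ and then $a'>0$ so large that $a'+w\Delta-q^*$ has a positive definite quadratic part and is positive everywhere.
Completing the square gives an affine map $Z:\R^d\to\R^{d+1}$ with
\begin{equation}\label{eq:Z}
 q^*+q_Z=a'+w\Delta .
\end{equation}
Next choose $M\in\N$ such that
\begin{equation}\label{eq:M}
 Mb\in\Z,\qquad M\ge2mw,\qquad a+ma'/M<(\rho+\eps)^2 .
\end{equation}
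Finally, with $J_0$ as in Theorem~\ref{thm:junta}, put
\[
 A=2rMms^m|K|\,|\cT|,\qquad \delta=\frac1{4rs(s+1)^m},\qquad
 T=rms^mJ_0(K,A,\delta),\qquad n=MT .
\]

A \emph{type} is a pair $(z,v)\in[s]^m\times[m]$.
The set $\cS$ of \emph{slots} consists of the $n$ \emph{ordinary} slots $k\in[n]$ and, for each type $(z,v)$, the $T$ \emph{switch} slots $(z,v,t)$, $t\in[T]$.
A \emph{state} $\omega$ consists of a permutation $\theta$ of $\cS$ and a pair $(g_k,\tau_k)\in K\times\cT$ for each $k\in\cS$.
For a switch slot $k=(z,v,t)$, let $H_k,H_k'$ be the maps fixed for the quadruple $(Q(z),z_v,g_k,\tau_k)$.

For $x\in[s]^m$, we define a point $W_\omega(x)\in V^{\cS}\oplus(\R^{d+1})^m$.
The \emph{block of slot $k$} is the block in position $\theta(k)$, and it equals
\[
 \begin{cases}
  g_kLQ(x),&\text{if $k$ is ordinary},\\
  H_k(p_{x_v}),&\text{if }k=(z,v,t).
 \end{cases}
\]
The last $m$ blocks are $\sqrt T\,Z(p_{x_v})$ for $v\in[m]$.
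By \eqref{eq:switch} and \eqref{eq:Z}, every such point has squared norm $na+mTa'$.
The first equation in \eqref{eq:switch} also gives the property on which the proof turns:
\begin{equation}\label{eq:hidden}
 \text{in $W_\omega(z)$, the block of a slot $k=(z,v,t)$ is $g_kLQ(z)$, as for an ordinary slot.}
\end{equation}

The solvable group $\Gamma^{\cS}$ acts blockwise on $V^{\cS}$ and trivially on the last $m$ blocks.
Let $X'$ be the union of the orbits of all points $W_\omega(x)$.
By \eqref{eq:M}, the finite set $X=n^{-1/2}X'$ lies on a sphere about the origin of radius less than $\rho+\eps$.
Let $\chi:X'\to[r]$ be constant on orbits.
It remains to find a monochromatic copy of $\sqrt n\,P$ in $X'$.

\subsection{Reachable colors}

For $F\subseteq\cS$, let $\omega^F$ be the state obtained from $\omega$ by replacing $g_k$ with $g_k\tau_k$ for all $k\in F$.
Write $\omega^k$ for $\omega^{\{k\}}$.
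For a type $(z,v)$ and $0\le t\le T$, define
\[
 R^t_{z,v}(\omega)=\bigl\{\chi(W_{\omega^F}(z)):F\subseteq\{(z,v,1),\dots,(z,v,t)\}\bigr\}\subseteq[r].
\]
This set always contains $\chi(W_\omega(z))$.
The next lemma is a discrete form of the Margulis--Russo argument from the theory of sharp thresholds; compare \cite[Section~8.4]{ODonnell}.

\begin{lemma}\label{lem:influence}
For each type $(z,v)$ there is a $t<T$ such that, for a uniformly random state $\omega$,
\[
 \sum_{k\in[n]}\Pr\bigl[R^t_{z,v}(\omega^k)\ne R^t_{z,v}(\omega)\bigr]\le2rM .
\]
\end{lemma}

\begin{proof}
We omit the subscripts.
For $t<T$ let $k^*=(z,v,t+1)$, so that $R^{t+1}(\omega)=R^t(\omega)\cup R^t(\omega^{k^*})$.
Since $\omega\mapsto\omega^{k^*}$ is an involution on the states,
\[
 \Ex|R^{t+1}|-\Ex|R^t|
 =\tfrac12\,\Ex\bigl|R^t(\omega)\mathbin{\triangle}R^t(\omega^{k^*})\bigr|
 \ge\tfrac12\Pr\bigl[R^t(\omega^{k^*})\ne R^t(\omega)\bigr].
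\]
The left-hand sides for $t=0,\dots,T-1$ add up to at most $r$.
So for some $t$ the probability on the right is at most $2r/T$.

Let $k$ be an ordinary slot.
Obtain $\bar\omega$ from $\omega$ by exchanging the triples $(\theta(k),g_k,\tau_k)$ and $(\theta(k^*),g_{k^*},\tau_{k^*})$.
Then $\bar\omega$ is again uniform, and \eqref{eq:hidden} gives $R^t(\bar\omega)=R^t(\omega)$ and $R^t(\bar\omega^k)=R^t(\omega^{k^*})$.
Hence each of the $n=MT$ terms of the sum is at most $2r/T$.
\end{proof}

Fix such a $t$ for each type, and write $R_{z,v}=R^t_{z,v}$.
There are $ms^m$ types.
By averaging, we can fix $\theta$ and the pairs $(g_k,\tau_k)$ of all switch slots so that, conditionally on these choices, the sum in Lemma~\ref{lem:influence} is at most $2rMms^m$ for every type.
Each $R_{z,v}$ is now a function of $\bg=(g_1,\dots,g_n)\in K^n$ alone.

\begin{lemma}\label{lem:stable}
There is a set $J\subseteq[n]$ with $|J|\le T$ and the following property.
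If $\bg$ and $\bg'$ are random elements of $K^n$, each uniformly distributed, that always agree on $J$, then
$\Pr[R_{z,v}(\bg)\ne R_{z,v}(\bg')]\le2r\delta$ for every type $(z,v)$.
\end{lemma}

\begin{proof}
Fix a type, and let $\beta_k$ be the probability that $R_{z,v}(\bg)$ changes when $g_k$ is multiplied on the right by a uniform element of $\cT$.
Thus $\sum_k\beta_k\le2rMms^m$.
For any fixed element of $\cT$, the corresponding probability is at most $|\cT|\beta_k$.
Every element of $K$ is a product of at most $|K|$ elements of $\cT$, and right multiplication preserves the uniform measure.
So resampling $g_k$ changes $R_{z,v}$ with probability at most $|K|\,|\cT|\beta_k$.

Consequently, for each color $\alpha$, the indicator of $\alpha\in R_{z,v}(\bg)$ has total influence at most $A$.
Apply Theorem~\ref{thm:junta} to these $rms^m$ indicators, and let $J$ be the union of the sets of coordinates that it supplies.
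Each approximating function has the same value at $\bg$ and $\bg'$.
Each indicator therefore takes different values at $\bg$ and $\bg'$ with probability at most $2\delta$.
\end{proof}

\subsection{The monochromatic copy}

We prepare every line $\ell$ before applying the Hales--Jewett theorem.
Preparing for every possible number of stars in advance is also how the exact scale is obtained in~\cite{OpenAI}.
Let $v(\ell)=\min I(\ell)$, and choose $B_\ell\subseteq[n]\setminus J$ with
\begin{equation}\label{eq:B}
 |B_\ell|=n-|I(\ell)|\,(nb+Tw).
\end{equation}
This is possible: the right-hand side is an integer by \eqref{eq:M}, it is nonnegative because $mnb\le n/2$ and $mTw\le n/2$, and it is at most $n-T\le n-|J|$.

By Propositions~\ref{prop:cube}(ii) and~\ref{prop:switch}(i), for each $j\in[s]$ there is an $h_{\ell,j}\in K$ with
\begin{equation}\label{eq:h}
 LD_\ell(p_j)=h_{\ell,j}LQ(\ell(j)).
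\end{equation}
Obtain $\bg^{\ell,j}$ from $\bg$ by replacing $g_k$ with $g_kh_{\ell,j}$ for all $k\in B_\ell$.
If $\bg$ is uniform, then so is $\bg^{\ell,j}$, and the two agree on $J$.
There are at most $s(s+1)^m$ pairs $(\ell,j)$.
By Lemma~\ref{lem:stable} and the choice of $\delta$, we can fix a $\bg$ such that
\begin{equation}\label{eq:same}
 R_{\ell(j),v(\ell)}(\bg^{\ell,j})=R_{\ell(j),v(\ell)}(\bg)\qquad\text{for all $\ell$ and $j$}.
\end{equation}
Choosing the $\tau_k$ of the ordinary slots arbitrarily, we now have a state $\omega$.

Apply Theorem~\ref{thm:HJ} to the coloring $x\mapsto\chi(W_\omega(x))$.
It gives a line $\ell$ whose points all have some color $\alpha$.
For each $j$, this color belongs to the right-hand side of \eqref{eq:same}, and hence to the left-hand side.
So there is a set $F_j$ of slots of type $(\ell(j),v(\ell))$ such that
\begin{equation}\label{eq:alpha}
 \chi\bigl(W_{\omega_j}(\ell(j))\bigr)=\alpha,
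\end{equation}
where $\omega_j$ is the state $\omega^{F_j}$ with $\bg$ replaced by $\bg^{\ell,j}$.
The sets $F_j$ are pairwise disjoint, since their types differ.
Let $F$ be their union.

We operate all these switches at once.
With $p^v$ as in \eqref{eq:pv}, and with all data taken from the state $\omega$, define an affine map $\Phi:\R^d\to V^{\cS}\oplus(\R^{d+1})^m$ as follows.
The block of slot $k$ in $\Phi(p)$ is
\[
 \begin{cases}
  g_kLD_\ell(p),&k\in B_\ell,\\
  g_kLQ_\ell(p),&k\in[n]\setminus B_\ell,\\
  H_k(p^v),&k=(z,v,t)\notin F,\\
  H_k'(p^v),&k=(z,v,t)\in F,
 \end{cases}
\]
and the last $m$ blocks are $\sqrt T\,Z(p^v)$.
In the fourth case $v=v(\ell)$, so $p^v=p$.

\smallskip\noindent\emph{Colors.}
Compare $\Phi(p_j)$ with $W_{\omega_j}(\ell(j))$.
The blocks of the ordinary slots agree by \eqref{eq:h} and Proposition~\ref{prop:cube}(i).
The blocks of the switch slots outside $F$, and the last $m$ blocks, agree by definition.
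A slot $k\in F_i$ has type $(\ell(i),v(\ell))$, and the letter of $\ell(i)$ in place $v(\ell)$ is $i$.
So $H_k,H'_k$ were chosen for the vector $Q(\ell(i))$ and the index $i$.
If $i=j$, then both blocks equal $g_k\tau_kLQ(\ell(j))$, by \eqref{eq:switch} and \eqref{eq:hidden}.
If $i\ne j$, then the blocks are $H_k'(p_j)$ and $H_k(p_j)$, which lie in the same $\Gamma$-orbit by \eqref{eq:protect}.
Thus $\Phi(p_j)$ is in the $\Gamma^{\cS}$-orbit of $W_{\omega_j}(\ell(j))$.
It belongs to $X'$, and it has color $\alpha$ by \eqref{eq:alpha}.

\smallskip\noindent\emph{Distances.}
By Proposition~\ref{prop:cube}(iii), the ordinary slots contribute
$na+\bigl(n|I(\ell)|b+|B_\ell|\bigr)\Delta(p)$ to $q_\Phi(p)$.
For each $v\in[m]$, the switch slots $(z,v,t)$ and the block $\sqrt T\,Z(p^v)$ together contribute $T\bigl(a'+w\Delta(p^v)\bigr)$, by \eqref{eq:switch} and \eqref{eq:Z}.
Here $\Delta(p^v)=0$ unless $v\in I(\ell)$.
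Using \eqref{eq:B}, we get
\[
 q_\Phi=na+mTa'+\bigl(|I(\ell)|(nb+Tw)+|B_\ell|\bigr)\Delta=na+mTa'+n\Delta .
\]
Hence $n^{-1/2}\Phi$ is an isometric embedding, and it maps $P$ to a monochromatic subset of $X$.
This proves Theorem~\ref{thm:invariant}, and with it Theorem~\ref{thm:main}.\qed

\medskip
We have shown that a spherical set is Ramsey if and only if it has a certificate, and that in this case it is ncs-Ramsey.

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
All these sets are Ramsey by~\cite{OpenAI}, so Theorem~\ref{thm:main} applies.
For (i) one can also write down a certificate.
Suppose that an isometric embedding $\iota:\R^d\to\R^{d'}$ maps $P$ into an orbit of a finite group $G$ of isometries.
For each $g\in G$ and $k\in[d']$, add weight $1/|G|$ to the function $p\mapsto(g\iota p)_k$ and weight $-1/|G|$ to the constant function $(g\iota p_1)_k$.
The resulting weighting $\sigma$ is null, because $(g\iota p_i)_{g\in G}$ is a rearrangement of $(g\iota p_1)_{g\in G}$.
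The quadratic part of $q_\sigma$ is $\|p\|^2$, so $\sigma$ is a certificate.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We end with some questions that our argument does not answer.
The first four come from~\cite{Pal}, the third and fourth in a wider form.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item
Does Theorem~\ref{thm:DB} hold for every finite group?
Our switches need affine functions with freely prescribed values at two points of $P$, and these are not available when each coordinate must be constant or of the form $x\mapsto\gamma x$.

\item
Does every subtransitive set embed in transitive sets whose circumradius is arbitrarily close to its own?
Corollary~\ref{cor:examples} gives the Ramsey-theoretic consequence that a positive answer would have, but it produces no such transitive set.

\item
Is there a density version of Theorem~\ref{thm:main}, in which every subset of prescribed positive density in a finite subset of $\Sp^n_{\rho+\eps}$ contains a copy of $P$?
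The main obstacle for our method seems to be Theorem~\ref{thm:DB}, whose proof is topological.

\item
Sagdeev~\cite{Sagdeev} proved that if $P$ is Ramsey, then every coloring of a high-dimensional Euclidean space, with any number of colors, contains a monochromatic or a rainbow copy of $P$.
Is the same true on $\Sp^n_{\rho+\eps}$?

\item
For which Ramsey sets does the conclusion of Theorem~\ref{thm:main} hold with $\eps=0$?
A necessary condition was given by Graham~\cite{Graham83}.
\end{enumerate}

\begin{thebibliography}{99}
\small

\bibitem{BEFKS}
I.~Benjamini, D.~Ellis, E.~Friedgut, N.~Keller, and A.~Sen,
Juntas in the $\ell^1$-grid and Lipschitz maps between discrete tori,
\emph{Random Structures Algorithms} 49 (2016), 253--279.

\bibitem{EGMRSS}
P.~Erd\H{o}s, R.~L. Graham, P.~Montgomery, B.~L. Rothschild, J.~Spencer, and E.~G. Straus,
Euclidean Ramsey theorems.~I,
\emph{J. Combin. Theory Ser. A} 14 (1973), 341--363.

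\bibitem{FR}
P.~Frankl and V.~R\"odl,
A partition property of simplices in Euclidean space,
\emph{J. Amer. Math. Soc.} 3 (1990), 1--7.

\bibitem{Friedgut}
E.~Friedgut,
Boolean functions with low average sensitivity depend on few coordinates,
\emph{Combinatorica} 18 (1998), 27--35.

\bibitem{Graham83}
R.~L. Graham,
Euclidean Ramsey theorems on the $n$-sphere,
\emph{J. Graph Theory} 7 (1983), 105--114.

\bibitem{Graham17}
R.~L. Graham,
Euclidean Ramsey theory,
in \emph{Handbook of Discrete and Computational Geometry}, 3rd ed., CRC Press, 2017, Chapter~11.

\bibitem{HJ}
A.~W. Hales and R.~I. Jewett,
Regularity and positional games,
\emph{Trans. Amer. Math. Soc.} 106 (1963), 222--229.

\bibitem{Kriz}
I.~K\v r\'i\v z,
Permutation groups in Euclidean Ramsey theory,
\emph{Proc. Amer. Math. Soc.} 112 (1991), 899--907.

\bibitem{LRW11}
I.~Leader, P.~A. Russell, and M.~Walters,
Transitive sets and cyclic quadrilaterals,
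\emph{J. Comb.} 2 (2011), 457--462.

\bibitem{LRW12}
I.~Leader, P.~A. Russell, and M.~Walters,
Transitive sets in Euclidean Ramsey theory,
\emph{J. Combin. Theory Ser. A} 119 (2012), 382--396.

\bibitem{Lovasz}
L.~Lov\'asz,
Self-dual polytopes and the chromatic number of distance graphs on the sphere,
\emph{Acta Sci. Math. (Szeged)} 45 (1983), 317--323.

\bibitem{MR}
J.~Matou\v sek and V.~R\"odl,
On Ramsey sets in spheres,
\emph{J. Combin. Theory Ser. A} 70 (1995), 30--44.

\bibitem{ODonnell}
R.~O'Donnell,
\emph{Analysis of Boolean Functions},
Cambridge University Press, 2014.

\bibitem{OpenAI}
OpenAI,
A classification of finite Euclidean Ramsey configurations,
preprint, September 23, 2026, \url{https://github.com/openai/math}.

\bibitem{Pal}
D.~P\'alv\"olgyi,
A nearcircumsphere-Ramsey theorem for solvable transitive configurations,
arXiv:2608.10865, 2026.

\bibitem{PalHept}
D.~P\'alv\"olgyi,
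A cyclic non-Ramsey heptagon,
arXiv:2609.23327, 2026.

\bibitem{Sagdeev}
A.~Sagdeev,
Ramsey sets are canonically Ramsey,
arXiv:2611.20270, 2026.

\end{thebibliography}

\end{document}
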